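\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Alt}{\mathrm{A}}
\newcommand{\tS}{\widetilde{\Sym}}
\newcommand{\tA}{\widetilde{\Alt}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

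\title[Essential dimension of double covers]{Essential dimension of double covers of symmetric and alternating groups: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reichstein and Shukla computed the essential $2$-dimension of the double covers $\tS_n^{\pm}$ and $\tA_n$ in characteristic $\neq 2$, and gave exponential upper and lower bounds on their essential dimension. We give a short proof that needs neither the Karpenko--Merkurjev theorem nor any character theory. It rests on identifying the twisted group algebra of a Sylow $2$-subgroup with a Clifford algebra, and on a congruence for Hilbert polynomials. One upper bound in the original statement needs an additional hypothesis: we show that it fails for $n = 6$ over $\bbQ(\zeta_8)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n \geqslant 4$. To describe the projective representations of the symmetric group, I.~Schur~\cite{schur} introduced two central extensions
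\[ 1 \longrightarrow \langle z \rangle \longrightarrow \tS_n^{\pm} \longrightarrow \Sym_n \longrightarrow 1, \]
where $z$ has order $2$. In both, lifts of disjoint transpositions have commutator $z$. A lift of a transposition has square $1$ in $\tS_n^+$ and square $z$ in $\tS_n^-$. We write $\tS_n$ for either group and $\tA_n$ for the preimage of $\Alt_n$.

Throughout, $k$ is a field of characteristic $\neq 2$ containing a primitive $8$th root of unity $\zeta_8$. Thus $-1$ and $2$ are squares in $k$. The essential dimension $\ed(G)$ and the essential $2$-dimension $\ed(G;2)$ of a finite group $G$ are taken over $k$; the definitions are recalled in Section~\ref{sect.ed}. Our goal is a simple proof of the following theorem of Z.~Reichstein and A.~K.~Shukla \cite[Theorem 1.2]{rs}, stated here with a correction in part (a).

\begin{theorem} \label{thm.main}
Let $n = 2^{a_1} + \dots + 2^{a_s} \geqslant 4$, with $a_1 > \dots > a_s \geqslant 0$.
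\begin{enumerate}
\item[\rm (a)] $\ed(\tA_n) \leqslant \ed(\tS_n)$ and $\ed(\tA_n) \leqslant 2^{\lfloor (n-1)/2 \rfloor}$. Moreover, $\ed(\tS_n) \leqslant 2^{\lfloor (n-1)/2 \rfloor}$, except possibly when
\begin{equation} \label{e.exception}
\text{$n$ is even, $s = 2$, and $n$ is not a square in $k$.}
\end{equation}
\item[\rm (b)] $\ed(\tS_n; 2) = 2^{\lfloor (n-s)/2 \rfloor}$.
\smallskip
\item[\rm (c)] $\ed(\tA_n; 2) = 2^{\lfloor (n-s-1)/2 \rfloor}$.
\smallskip
\item[\rm (d)] $2^{\lfloor (n-s)/2 \rfloor} \leqslant \ed(\tS_n) \leqslant \ed(\Sym_n) + 2^{\lfloor (n-s)/2 \rfloor}$.
\smallskip
\item[\rm (e)] $2^{\lfloor (n-s-1)/2 \rfloor} \leqslant \ed(\tA_n) \leqslant \ed(\Alt_n) + 2^{\lfloor (n-s-1)/2 \rfloor}$.
\end{enumerate}
\end{theorem}

The only difference from~\cite{rs} is the exception~\eqref{e.exception}. The proof of (a) given there takes the basic spin representation to be defined over $k$. However, for even $n$ its character value at a lift of an $n$-cycle is $\pm\sqrt{\pm n/2}$; see \cite[Theorem 8.7]{hh}. No other argument can give the bound unconditionally, because of the following example.

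\begin{proposition} \label{prop.six}
If $k = \bbQ(\zeta_8)$, then $\ed(\tS_6) \geqslant 5$.
\end{proposition}

Thus Theorem 1.2(a) and Corollary 1.3(b) of~\cite{rs} are false for $n = 6$ over this field. We do not decide the other instances of~\eqref{e.exception}. Parts (b)--(e) hold without exception.

The proof in~\cite{rs} relies on the theorem of N.~Karpenko and A.~Merkurjev~\cite{km} on $p$-groups, and hence on gerbes and the $K$-theory of Severi--Brauer varieties. It also uses A.~Wagner's description~\cite{wagner} of the centers and complex representations of the Sylow $2$-subgroups, with a separate computation for $n \leqslant 7$. The passage from $\bbC$ to $k$ is made in five cases, by means of Brauer's theorem, Schur indices and Witt vectors.

We replace all of this by two direct arguments over $k$. The first shows that a Sylow $2$-subgroup of $\tS_n$ spans a split Clifford algebra on $n-s$ generators (Proposition~\ref{prop.sylow}). The second uses finite differences to compare the two degrees of an equivariant correspondence (Proposition~\ref{prop.degrees}). Apart from formal properties of essential dimension, we assume only textbook facts about Clifford algebras, Hilbert polynomials, valuations and Galois descent.

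Several ingredients have precedents. Over $\bbC$, the conclusions about Sylow subgroups in Proposition~\ref{prop.sylow}(b),(c) are Wagner's. Proposition~\ref{prop.degrees} is an equivariant form of Karpenko's theorem on correspondences of Severi--Brauer varieties~\cite{karpenko}. Its expansion in the difference of the two hyperplane classes is modeled on his approach, with Lemma~\ref{lem.parity} taking the place of $K$-theory. For another use of Euler characteristics to prove incompressibility, see~\cite{zainoulline}. Passing from a representation to its projective space to gain one dimension is an idea from~\cite{florence} and~\cite{brv}. Our proof of (d) and (e) is a concrete version of the usual estimate for central extensions; cf.~\cite[Section 5]{merkurjev}.

Section~\ref{sect.prelim} fixes the definitions and establishes the two propositions just mentioned. Theorem~\ref{thm.main} is deduced in Section~\ref{sect.main}. Section~\ref{sect.six} proves Proposition~\ref{prop.six}; it draws on the birational geometry of threefolds and plays no part in the proof of the theorem.

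\section{Preliminaries} \label{sect.prelim}

If a finite group contains $z$ as a central element, we call a finite-dimensional representation of it a \emph{spin representation} when $z$ acts as $-1$.

\subsection{Essential dimension} \label{sect.ed}

Let $G$ be a finite group and $U$ a faithful representation. A \emph{$G$-field} is a finitely generated extension of $k$ on which $G$ acts by $k$-automorphisms. By definition, $\ed(G)$ is the least transcendence degree of a faithful $G$-subfield of $k(U)$. To define $\ed(G;2)$, one is allowed first to replace $U$ by an equivariant generically finite cover of odd degree. Neither number depends on $U$; see~\cite{br, merkurjev}. Clearly
\[ \ed(G;2) \leqslant \ed(G) \leqslant \dim U, \]
and $\ed(G') \leqslant \ed(G)$ for every subgroup $G'$.

For a $2$-group $Q$, a cover of odd degree has a $Q$-stable irreducible component of odd degree. So $\ed(Q;2)$ is the least transcendence degree of a faithful $Q$-subfield of a $Q$-field $L \supset k(U)$ with $[L:k(U)]$ odd. If $Q$ is a Sylow $2$-subgroup of $G$, then
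\begin{equation} \label{e.sylow}
\ed(G;2) = \ed(Q;2).
\end{equation}
One inequality comes from restricting the actions to $Q$. The other comes from inducing them to $G$, which multiplies the degree of the cover by the odd number $[G:Q]$; see \cite[Lemma 4.1]{mr}.

We use Galois descent in the form of \emph{Speiser's lemma} \cite[Lemma 2.3.8]{gs}: if $K$ is a faithful $G$-field, every non-zero $K$-vector space with a semilinear $G$-action contains a non-zero invariant vector.

\begin{lemma} \label{lem.residue}
Let $K$ be a faithful $G$-field, and let $\kappa$ be the residue field of a $G$-invariant valuation of $K/k$. Suppose that an element $z \neq 1$ of $G$ acts trivially on $\kappa$. Then $\trdeg_k \kappa < \trdeg_k K$, and for every representation $V \neq 0$ there is an equivariant morphism $\Spec \kappa \to \bbP(V)$.
\end{lemma}

\begin{proof}
Since $z$ acts non-trivially on $K$, the valuation is non-trivial. This gives the inequality. A non-zero invariant vector of $K \otimes V$ defines an equivariant morphism $\Spec K \to \bbP(V)$. It extends uniquely, hence equivariantly, to the valuation ring. Now restrict it to the closed point.
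\end{proof}

\subsection{Sylow $2$-subgroups and Clifford algebras} \label{sect.sylow}

Let $C$ be the Clifford algebra of $k^n$, with generators $e_1, \dots, e_n$ and relations $e_i^2 = 1$ and $e_ie_j = -e_je_i$ for $i \neq j$. For a subspace $W \subset k^n$, let $C(W)$ be the subalgebra generated by $W$, and $C_0(W)$ its even part. We need two standard facts, the second of which uses $\sqrt{-1} \in k$; cf.~\cite[Chapter V]{lam}.
\begin{enumerate}
\item[(C1)] There is a linear isomorphism $\bigwedge k^n \to C$ taking the wedge product of pairwise orthogonal vectors to their product in $C$. In particular, the products of two orthogonal bases of a subspace are proportional.
\item[(C2)] If $W$ has an orthonormal basis of $m \geqslant 1$ vectors, then $C(W)$ is a product of one or two copies of $\Mat_{2^{\lfloor m/2 \rfloor}}(k)$. The same holds for $C_0(W)$, with $m-1$ in place of $m$.
\end{enumerate}

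As usual, we realize $\tS_n^{\pm}$ as the subgroup of $C^{\times}$ generated by $z = -1$ and the elements $(e_i - e_j)/\sqrt{\pm 2}$, which lift the transpositions $(i \; j)$. If $\bar g \in \Sym_n$ is the image of $g \in \tS_n$, then
\begin{equation} \label{e.conj}
g v g^{-1} = \sgn(\bar g) \, \bar g(v) \qquad \text{for } v \in k^n .
\end{equation}

Cut $\{1, \dots, n\}$ into consecutive intervals of lengths $2^{a_1}, \dots, 2^{a_s}$, and bisect these repeatedly. Call each interval of length $\geqslant 2$ that occurs, including the initial ones, a \emph{block}. There are $\sum (2^{a_i} - 1) = n - s$ blocks. For a block $B$ of length $2h$ with left half $B'$, set
\[ \tau_B = \prod_{i \in B'} (i \;\; i+h) \in \Sym_n, \qquad u_B = \sum_{i \in B'} (e_i - e_{i+h}) \in k^n . \]
The $\tau_B$ generate the usual Sylow $2$-subgroup $P_n$ of $\Sym_n$, a product of iterated wreath products, of order $2^{n-s}$. Let $\widetilde P_n$ be its preimage in $\tS_n$, and let $\widetilde H_n = \widetilde P_n \cap \tA_n$.

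The $u_B$ are the Haar vectors. They are pairwise orthogonal, and $u_B^2 = |B|$ is a power of $2$, hence a non-zero square in $k$. Their span $W$ therefore has an orthonormal basis of $n - s \geqslant 3$ vectors.

From now on, $(G, Q, d)$ denotes either of the triples
\[ \bigl(\tS_n, \; \widetilde P_n, \; 2^{\lfloor (n-s)/2 \rfloor}\bigr), \qquad \bigl(\tA_n, \; \widetilde H_n, \; 2^{\lfloor (n-s-1)/2 \rfloor}\bigr). \]
In both cases $Q$ is a Sylow $2$-subgroup of $G$.

\begin{proposition} \label{prop.sylow}
{\rm (a)} The inclusion $\widetilde P_n \subset C$ induces isomorphisms
\[ k[\widetilde P_n]/(z+1) \simeq C(W), \qquad k[\widetilde H_n]/(z+1) \simeq C_0(W). \]

{\rm (b)} $Q$ has a spin representation of dimension $d$, and $d$ divides the dimension of every spin representation of $Q$.

\smallskip
{\rm (c)} Every non-zero spin representation of $Q$ or of $G$ is faithful.
\end{proposition}

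\begin{proof}
(a) Fix a block $B$ of length $2h$, and let $W_B$ be the span of the $2h-2$ vectors $u_A$ with $A \subsetneq B$. By a dimension count, $W_B$ consists of all vectors supported on $B$ whose coordinates sum to zero on each half of $B$.

A lift $\widetilde\tau_B$ of $\tau_B$ is proportional to the product of the orthogonal vectors $e_i - e_{i+h}$, $i \in B'$. Their span has another orthogonal basis beginning with $u_B$. The remaining vectors of this basis have the form $\sum c_i (e_i - e_{i+h})$ with $\sum c_i = 0$, so they lie in $W_B$. By (C1),
\[ \widetilde\tau_B = u_B \, c_B \qquad \text{for some } c_B \in C(W_B)^{\times}. \]
It follows by induction on $|B|$ that the $\widetilde\tau_B$ and the $u_B$ generate the same subalgebra of $C$. Hence $k[\widetilde P_n]/(z+1)$ maps onto $C(W)$. Both algebras have dimension $2^{n-s}$, so this map is an isomorphism. Taking even parts gives the second isomorphism.

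\smallskip
(b) This is immediate from (a) and (C2).

\smallskip
(c) Let $g$ be central in $Q$. By (a), $g$ commutes with every product $u_Au_B$. By~\eqref{e.conj} and (C1), $\bar g$ acts trivially on $\bigwedge^2 W$, so it preserves every plane in $W$. As $\dim W \geqslant 3$, it preserves every line, and is therefore a scalar on $W$. Since $\bar g$ preserves the lines through $e_1 - e_2$ and $e_1 - e_3$, it fixes $1$ and $2$, and the scalar is $1$. Thus $\bar g$ fixes $e_i - e_j$ whenever $i$ and $j$ share a block, and $\bar g = 1$.

So the center of the $2$-group $Q$ is $\langle z \rangle$, and every non-trivial normal subgroup of $Q$ contains $z$. This proves the claim for $Q$. The kernel of a non-zero spin representation of $G$ meets $Q$ trivially, so it has odd order. It is trivial, because $\Sym_n$ and $\Alt_n$ have no non-trivial normal subgroups of odd order for $n \geqslant 4$.
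\end{proof}

\subsection{The degrees of an equivariant correspondence}

For a function $p \colon \bbZ \to \bbZ$, write $\Delta p(a) = p(a+1) - p(a)$. Recall that $d$ is a power of $2$.

\begin{lemma} \label{lem.parity}
Let $0 < r < d$, and let $p$ be an integer-valued polynomial of degree $< r$ such that $d$ divides $p(a)$ for every odd $a$. Then the constant $\Delta^{r-1} p$ is even.
\end{lemma}

\begin{proof}
Write $f^*(a) = (-1)^a f(a)$. Then $(2 + \Delta) f^* = -(\Delta f)^*$ for every $f$, so $(2+\Delta)^r p^* = 0$. By hypothesis $p \equiv p^* \pmod{2d}$. Hence
\[ (2+\Delta)^r p = \sum_{j=0}^{r-1} c_j \, \Delta^j p \equiv 0 \pmod{2d}, \qquad \text{where } c_j = \binom{r}{j} 2^{r-j}. \]
Since $c_{r-1} = 2r$, there is a least $j \leqslant r-1$ with $2d \nmid c_j$. Applying $\Delta^{r-1-j}$ gives $c_j \, \Delta^{r-1} p \equiv 0 \pmod{2d}$. Thus $\Delta^{r-1}p$ is even.
\end{proof}

\begin{proposition} \label{prop.degrees}
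Let $V$ be a spin representation of $Q$ of dimension $d$, and let $\Gamma \subset \bbP(V) \times \bbP(V)$ be a $Q$-stable irreducible closed subvariety of dimension $d-1$. Then the degrees of the two projections $\Gamma \to \bbP(V)$ have the same parity. Here a non-dominant projection has degree $0$.
\end{proposition}

\begin{proof}
Consider the Hilbert polynomial $\chi(a,b) = \chi(\Gamma, \cO(a,b))$, and let $\Delta_1$, $\Delta_2$ be the difference operators in $a$ and $b$. The polynomial $\chi$ has total degree at most $d-1$, and the degrees of the projections are the constants $\Delta_1^{d-1}\chi$ and $\Delta_2^{d-1}\chi$; see \cite[Section VI.2]{kollar}.

The group $Q$ acts on each $H^j(\Gamma, \cO(a,b))$, with $z$ acting as $(-1)^{a+b}$. By Proposition~\ref{prop.sylow}(b), $d$ divides $\chi(a,b)$ whenever $a+b$ is odd.

Set $D = \Delta_2 - \Delta_1$, so that $Df(a,b) = f(a,b+1) - f(a+1,b)$. For $1 \leqslant i \leqslant d-1$, the polynomial $p(a) = (D^i\chi)(a,-i)$ has degree $< d-i$. Its value at $a$ is an integer combination of values $\chi(a',b')$ with $a' + b' = a$, and so is divisible by $d$ if $a$ is odd. By Lemma~\ref{lem.parity} with $r = d-i$, the constant $\Delta_1^{d-1-i} D^i \chi$ is even. The binomial formula now yields
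\[ \Delta_2^{d-1} \chi = (\Delta_1 + D)^{d-1} \chi \equiv \Delta_1^{d-1} \chi \pmod 2 . \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm.main}} \label{sect.main}

(a) We have $\ed(\tA_n) \leqslant \ed(\tS_n)$ because $\tA_n$ is a subgroup. By Proposition~\ref{prop.sylow}(c), the dimension of any non-zero spin representation of $G$ is an upper bound for $\ed(G)$. By (C2), the algebra $C_0(k^n) \supset \tA_n$ has a module of dimension $2^{\lfloor (n-1)/2 \rfloor}$. If $n$ is odd, so does $C \supset \tS_n$. It remains to treat $\tS_n$ for even $n$.

Suppose that $n$ is a square in $k$, possibly zero. This is automatic if $s = 1$. Set
\[ x = (e_1 + \dots + e_n) \, e_1 e_2 \cdots e_n \in C \simeq \Mat_{2^{n/2}}(k). \]
Both $e_1 + \dots + e_n$ and $e_1 \cdots e_n$ anticommute with every $e_i - e_j$, so $x$ commutes with $\tS_n$. Also $x^2 = \pm n = \mu^2$ for some $\mu \in k$. The matrices $x - \mu$ and $x + \mu$ are non-zero, since $x$ is a non-zero odd element, and their product is zero. Hence one of them has rank at most $2^{(n-2)/2}$, and its image is the required spin representation.

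Finally, if $n$ is even and $s \geqslant 3$, then $n \geqslant 14$. Part (d), whose proof does not use (a), gives
\[ \ed(\tS_n) \leqslant n + 2^{(n-4)/2} \leqslant 2^{(n-2)/2}. \]

\smallskip
(b) and (c). By~\eqref{e.sylow}, we must show that $\ed(Q;2) = d$. Proposition~\ref{prop.sylow} provides a faithful spin representation $V$ of $Q$ of dimension $d$, so $\ed(Q;2) \leqslant d$. Conversely, let $L \supset k(V)$ be a $Q$-field of odd degree and $K \subset L$ a faithful $Q$-subfield. We show that $\trdeg_k K \geqslant d$.

The valuation $-\deg$ of $k(V)$ is $Q$-invariant, with residue field $k(\bbP(V))$. Its extensions $\nu$ to $L$ have ramification indices and residue degrees satisfying
\[ \sum_{\nu} e(\nu) f(\nu) = [L : k(V)]. \]
(No separability is needed, as the normalization of a variety in a finite extension of its function field is finite.) The $2$-group $Q$ permutes the $\nu$, preserving $e$ and $f$, and the sum is odd. So $Q$ fixes some $\nu$ with $f(\nu)$ odd. Let $\kappa \subset \lambda$ be the residue fields of $\nu$ on $K \subset L$. The involution $z$ acts trivially on $k(\bbP(V))$, hence on its odd degree extension $\lambda$. By Lemma~\ref{lem.residue}, $\trdeg_k \kappa < \trdeg_k K$, and there is an equivariant morphism $y \colon \Spec \kappa \to \bbP(V)$.

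The inclusion $k(\bbP(V)) \subset \lambda$ and the point $y$ define an equivariant morphism $\Spec \lambda \to \bbP(V) \times \bbP(V)$. Let $\Gamma$ be the closure of its image. Since $k(\bbP(V)) \subset k(\Gamma) \subset \lambda$, the variety $\Gamma$ has dimension $d-1$ and its first projection has odd degree. By Proposition~\ref{prop.degrees}, the second projection is dominant. Thus $y$ is dominant, and
\[ \trdeg_k K > \trdeg_k \kappa \geqslant d - 1. \]

\smallskip
(d) and (e). The lower bounds follow from (b) and (c). For the upper bounds, let $U$ be a faithful representation of $\overline G = G/\langle z \rangle$. Choose a faithful $\overline G$-subfield $K \subset k(U)$ of transcendence degree $\ed(\overline G)$.

By a \emph{module} we mean here a finite-dimensional $K$-vector space with a semilinear $G$-action in which $z$ acts as $-1$. If $M$ and $N$ are non-zero modules, then $\overline G$ acts semilinearly on $\Hom_K(M,N)$, and Speiser's lemma gives a non-zero homomorphism of modules $M \to N$. So there is only one simple module $M$ up to isomorphism, and $\dim_K M$ divides the dimension of every module.

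Let $G$ act on $C$ by left multiplication, and let $V$ be as above. The modules $K \otimes C^*$ and $K \otimes \Ind_Q^G V$ have dimensions $2^n$ and $[G:Q] \, d$. As $[G:Q]$ is odd, $\dim_K M$ divides $d$. Now realize $M$ as a simple submodule of
\[ K \otimes C^* \subset k(U \oplus C). \]
The subfield generated by $K$ and $M$ is $G$-stable. It is faithful, because $\overline G$ is faithful on $K$ and $z$ acts as $-1$ on $M$. Its transcendence degree is at most $\trdeg_k K + \dim_K M$. Therefore $\ed(G) \leqslant \ed(\overline G) + d$. \qed

\begin{remark}
If one grants the theorem of~\cite{km} that $\ed(Q;2)$ is the least dimension of a faithful representation of $Q$, then Proposition~\ref{prop.sylow} and~\eqref{e.sylow} already prove (b) and (c).
\end{remark}

\section{Proof of Proposition~\ref{prop.six}} \label{sect.six}

We quote the following results, all over $\bbC$.
\begin{enumerate}
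\item[(i)] $\Sym_6$ does not act faithfully on a rational variety of dimension $\leqslant 2$. A rationally connected threefold with a faithful $\Sym_6$-action is equivariantly birational to a terminal $\Sym_6\bbQ$-factorial Fano threefold $X$ with $\Pic(X)^{\Sym_6}$ of rank $1$ \cite[Lemma 2.5, Corollary 3.3]{prokhorov}.
\item[(ii)] Every non-Gorenstein point of such an $X$ has type $\frac12(1,1,1)$ and stabilizer isomorphic to $\Alt_5$ or $\Sym_4 \times \Sym_2$ \cite[Proposition 4.1]{prokhorov}.
\item[(iii)] A terminal Gorenstein del Pezzo threefold with a faithful $\Alt_6$-action is either the Segre cubic or the variety of complete flags on $\bbP^2$. In the latter case $\Alt_6$ acts through $\PGL_3$ \cite[Proposition 7.2]{prokhorov}.
\item[(iv)] For a faithful action of $\Sym_6$ on $\bbP^3$, every equivariant birational map from $\bbP^3$ to an $\Sym_6$-Mori fiber space is an isomorphism \cite[Theorem 1.3]{cs}. (The action is primitive, as required there: $\Alt_6$ acts irreducibly and has no proper subgroup of index $\leqslant 4$.)
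\item[(v)] The irreducible spin characters of $\tS_6$ have degrees $4$, $4$, $4$, $4$, $16$, $20$. Those of degree $4$ belong to the partitions $(6)$ and $(3,2,1)$, and each takes a value $\pm\sqrt{\pm 3}$; see \cite{schur} and \cite[Theorem 8.7]{hh}.
\end{enumerate}

Let $k = \bbQ(\zeta_8)$. By (v), $\tS_6$ has no $4$-dimensional spin representation over $k$. We assume that $\ed(\tS_6) \leqslant 4$ and construct one.

\smallskip
{\bf Step 1: A threefold.} Let $U$ be a faithful spin representation of $\tS_6$, and $K \subset k(U)$ a faithful subfield of transcendence degree $\leqslant 4$. Apply Lemma~\ref{lem.residue} to the restriction of $-\deg$ to $K$. The residue field lies in $k(\bbP(U))$. It is the function field of an $\Sym_6$-variety $Y$ of dimension $\leqslant 3$, with equivariant rational maps
\[ \bbP(U) \dashrightarrow Y \dashrightarrow \bbP(U), \]
the first of which is dominant.

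If $E \subset \Alt_6$ is a Klein four-group, its preimage $\widetilde E$ is a quaternion group, because lifts of double transpositions have square $z$. So every one-dimensional character of $\widetilde E$ is trivial on $z$, and $E$ fixes no point of $\bbP(U)$. Hence $\Alt_6$ acts non-trivially on $Y$, and $\Sym_6$ acts faithfully. As $Y$ is unirational, (i) shows that $\dim Y = 3$ and provides a Fano model $X$ of $Y_{\bbC}$.

\smallskip
{\bf Step 2: $X \simeq \bbP^3$.} We make two observations about line bundles on an irreducible projective $E$-variety over $\bbC$. First, a bundle with an $\widetilde E$-linearization in which $z$ acts as $-1$ is not $E$-linearizable, since two $\widetilde E$-linearizations differ by a character. This applies to the pullback of $\cO(1)$ from $\bbP(U)$. Second, an invariant bundle with odd $h^0$ is $E$-linearizable, since the obstruction in $H^2(E,\bbC^{\times})$ is killed both by $h^0$ and by $|E|$.

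Suppose that $X$ has a non-Gorenstein point. By (ii), the commutator subgroup of its stabilizer contains a Klein four-group $E \subset \Alt_6$. Blowing up the point gives an exceptional divisor $\bbP^2$, and the map $X \dashrightarrow \bbP(U)$ restricts to an $E$-equivariant rational map on this divisor. But $h^0(\bbP^2,\cO(1)) = 3$, so every line bundle on $\bbP^2$ is $E$-linearizable. This contradicts the first observation. Hence $X$ is Gorenstein.

The pullback of $\cO(1)$ to $X$ is an invariant Weil divisor class, hence $\bbQ$-Cartier. On a terminal Gorenstein threefold every $\bbQ$-Cartier Weil divisor is Cartier \cite[Lemma 5.1]{kawamata}. Since $\Pic(X)$ is torsion-free, this class is a multiple of the ample generator $\cH$ of $\Pic(X)^{\Sym_6}$. Thus $\cH$ is not $E$-linearizable, for any $E$ as above.

Write $-K_X = \iota \cH$. Then $\iota \leqslant 4$; moreover $X$ is a quadric if $\iota = 3$, and $\bbP^3$ if $\iota = 4$ \cite[Section 3.1]{ip}. We have $\iota \neq 1$ because $K_X$ is linearizable. For a quadric or the Segre cubic, $h^0(\cH) = 5$ is odd. For the flag variety, $\cH = \cO(1,1)$ is $\PGL_3$-linearizable. By (iii), only $X \simeq \bbP^3$ remains.

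\smallskip
{\bf Step 3: Descent to $k$.} By specialization, we may choose an equivariant birational map $\varphi \colon Y_{\bar k} \dashrightarrow \bbP^3_{\bar k}$. By (iv), ${}^{\sigma}\varphi \circ \varphi^{-1}$ is biregular for every $\sigma \in \Gal(\bar k/k)$. Hence $Y$ is equivariantly birational over $k$ to a Severi--Brauer threefold with a regular $\Sym_6$-action. This threefold is dominated by $\bbP(U)$, so it has a $k$-point and is $\bbP^3_k$.

Let $\alpha \in H^2(\Sym_6, k^{\times})$ be the obstruction to linearizing $\cO(1)$ on $\bbP^3_k$, and let $\delta$ be the class of $\tS_6$. Then $\delta \neq 0$, as there is no one-dimensional spin representation. The map $\bbP^3_k \dashrightarrow \bbP(U)$ pulls $\cO(1)$ back to some $\cO(j)$, so $j\alpha = \delta$. Since $H_1(\Sym_6,\bbZ) \simeq H_2(\Sym_6,\bbZ) \simeq \bbZ/2\bbZ$, the universal coefficient theorem shows that $H^2(\Sym_6,k^{\times})$ is killed by $2$. Therefore $\alpha = \delta$, and $H^0(\bbP^3_k,\cO(1))$ is a $4$-dimensional spin representation of $\tS_6$ over $k$. This is the desired contradiction. \qed

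\end{document}
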